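\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bT}{\mathbf T}
\newcommand{\hg}{\widehat{\mathfrak g}}

\title{\bf Twisted vertex models at roots of unity:\\
loop symmetry for arbitrary twist and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct symmetries of the vertex models of an arbitrary quantum affine
algebra, at odd and even roots of unity and with arbitrary diagonal twist. The
twist singles out a subsystem of resonant roots, and with it a loop algebra
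$\fL$. An explicit subalgebra of $\fL$ acts on each weight sector and commutes
with the transfer matrices. For whole families of weight-dependent twists it
contains a Borel subalgebra in all sectors. The full algebra $\fL$ acts on
direct summands of the incommensurate sectors, under a condition which always
holds for $\widehat{sl}_n$. The generators are divided powers conjugated by the
dynamical Weyl group. The construction extends to the supersymmetric
Perk--Schultz models.
\end{abstract}

\section{Introduction}

When $q$ is a primitive $N$th root of unity, the XXZ chain
\[
H^{\lambda}=\sum_{m=1}^{M}\Big(\sigma_m^+\sigma_{m+1}^-+\sigma_m^-\sigma_{m+1}^+
+\frac{q+q^{-1}}{4}\,\sigma_m^z\sigma_{m+1}^z\Big),\qquad
\sigma^{\pm}_{M+1}=\lambda^{\pm1}\sigma_1^{\pm},
\]
has large degeneracies for suitable twists $\lambda$. Deguchi, Fabricius and
McCoy \cite{DFM} explained them for $\lambda=1$ and commensurate spin by an
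action of the loop algebra $\widetilde{sl}_2$. For the other spin sectors they
proposed projected generators, whose relations they established at the free
fermion point and tested numerically at one further point. Deguchi \cite{D04}
found commuting operators for other twists. Korff \cite{K} proved that for
$\lambda=q^{\mp2S^z}$ a Borel subalgebra of $\widetilde{sl}_2$ is a symmetry in
all spin sectors. He expected that this would extend to other quantum affine
algebras and superalgebras.

The later developments known to us concern rank one. Deguchi \cite{D07} gave a
criterion for highest weight modules of the Borel subalgebra to extend to
$\widetilde{sl}_2$. Au-Yang and Perk \cite{AP} proved Serre relations in the
incommensurate sectors of the superintegrable $\tau_2$ model. Vernier, Miao and
Yamazaki \cite{VMY} recently constructed an Onsager algebra on the whole XXZ
Hilbert space, and they list higher rank and higher spin as open directions. For
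other algebras there are the earlier results of Korff and McCoy \cite{KM}, on
periodic chains in commensurate sectors at odd $N$, and of Korff and Roditi
\cite{KR} on a periodic supersymmetric model.

Here we treat every affine Kac--Moody algebra, every $N\ge3$ and every diagonal
twist, with arbitrary inhomogeneities. The main result, Theorem \ref{main},
contains that of \cite{K} and goes beyond it in two further respects.

First, the twist may depend on continuous parameters. The symmetry is then
governed by the loop algebra $\fL$ of a root subsystem. The simple roots of
$\fL$ need not be simple for the model, so the divided powers used in
\cite{DFM,K,KM} do not generate it. For example, the $G_2$ model has twists with
$\widetilde{sl}_3$ symmetry, and the $sl(n_+|n_-)$ model has a one-parameter
family of twists with $\widetilde{sl}_{n_+}\oplus\widetilde{sl}_{n_-}$ symmetry.

Second, we obtain the \emph{full} loop algebra on direct summands of the
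incommensurate sectors. This proves a version, in arbitrary rank, of the
projection procedure proposed in \cite{DFM}. For odd $N$ it applies in
particular to every sector of the periodic $\widehat{sl}_n$ chain.

Our tools at generic $q$ are known in substance. They are the intertwiners of
Pasquier and Saleur \cite{PS}, the dynamical Weyl group and its compatibility
with the qKZ equations \cite{TV,EV}, and the recursive construction of singular
vectors \cite{Sh,MFF}. Section 3 proves them in the form needed for the root of
unity limit. The new results are in Sections 4 and 5.

\section{The twisted vertex models}

Let $\hg$ be an affine Kac--Moody algebra, twisted or untwisted, with simple
roots $\alpha_i$, Cartan matrix $(a_{ij})$, root lattice $Q$ and null root
$\delta$. The shortest real roots have $(\gamma,\gamma)=2$. For a real root
$\gamma$ put
\[
q_\gamma=q^{(\gamma,\gamma)/2},\qquad
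\mu_\gamma=2(\mu,\gamma)/(\gamma,\gamma),\qquad
s_\gamma\mu=\mu-\mu_\gamma\gamma ,
\]
and shorten the index $\alpha_i$ to $i$. The weight lattice $P$ consists of the
vectors $\mu$ in the Euclidean space $\mathbb RQ/\mathbb R\delta$ for which all
$\mu_i$ are integers. A root added to a weight stands for its image in $P$.

The quantum affine algebra $U$ has Chevalley--Serre generators
$E_i,F_i,K_i^{\pm1}$ and coproduct
\begin{equation}\label{cop}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i .
\end{equation}
The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$. Symmetric $q$-numbers and
divided powers are as in \cite{L}. On vectors of weight $\mu$ we have
$K_i=q_i^{\mu_i}$ and
\begin{equation}\label{EF}
E_i^{(a)}F_i^{(b)}=\sum_{k\ge0}\qb{a-b+\mu_i}{k}_{q_i}F_i^{(b-k)}E_i^{(a-k)} .
\end{equation}

Fix a primitive $N$th root of unity $q_0$ and a branch of $\log q$ near $q_0$.
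By a \emph{chain} we mean a finite-dimensional $U$-module
$W=\bigoplus_{\mu\in P}W_\mu$ on which all $E_i^{(a)},F_i^{(a)}$ are holomorphic
in $q$ near $q_0$. Tensor products of chains are chains. So is the module $W(z)$
obtained by rescaling $E_i\to zE_i$, $F_i\to z^{-1}F_i$, which introduces
spectral parameters and inhomogeneities. Kashiwara's fundamental modules
\cite{Kas} have global bases, so they are chains. Their weights lie in the
convex hull of the Weyl orbit of a fundamental weight. Taking tensor products,
\emph{every element of $P$ is a weight of maximal length in some chain}.

Let $V$ be another chain, the auxiliary space. A monodromy matrix is an operator
$R$ on $V\otimes W$, holomorphic near $q_0$, with
$R\,\Delta(X)=\Delta^{\rm op}(X)\,R$ for all $X\in U$. The usual products
$R_{0M}(z/\zeta_M)\cdots R_{01}(z/\zeta_1)$ are examples. A \emph{twist} is a
character $t:P\to\mathbb C^\times$, acting on $V_\nu$ as $t(\nu)$. The transfer
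matrix is
\[
T^t=\operatorname{Tr}_V\,(t\otimes1)R .
\]
It preserves weights. The symmetries constructed below do not depend on $V$ or
$R$.

Let $q^\mu$ be the character $\nu\mapsto q^{(\mu,\nu)}$. We describe the twist
on $W_\mu$ by the \emph{label}
\begin{equation}\label{label}
(\mu,x,y),\qquad x=t\,q^{\mu},\qquad y=t\,q^{-\mu},
\end{equation}
and write $x_i=x(\alpha_i)$, $y_i=y(\alpha_i)$. For the XXZ chain
$x_1=\lambda q^{2S^z}$ and $y_1=\lambda q^{-2S^z}$, so the two models of
\cite{K} are $x=1$ and $y=1$. Where no transfer matrix is involved we also allow
$x,y$ to be arbitrary characters of $Q$ with $x=yq^{2\mu}$, so that possibly
$x(\delta)\neq1$.

\section{Intertwining relations at generic $q$}

In this section $q$ is transcendental. In computations with a single index $i$
we drop it and write $E,F,q,\mu,x,y$ for $E_i,F_i,q_i,\mu_i,x_i,y_i$. The
dynamical Weyl group operator at the label $(\mu,x,y)$ is
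\begin{equation}\label{A}
A_i=\sum_{\substack{a,b\ge0\\ b-a=\mu_i}}(-q_i)^a\,
\frac{1-x_i}{1-q_i^{2a}x_i}\,F_i^{(b)}E_i^{(a)}\ :\ W_\mu\to W_{s_i\mu}.
\end{equation}
We regard the following operators as moves between labels:
\begin{equation}\label{moves}
\begin{aligned}
E_i^{(a)}&:(\mu,x,y)\to(\mu+a\alpha_i,s_ix,y)&&\text{if }x_i=q_i^{-2a},\\
F_i^{(b)}&:(\mu,x,y)\to(\mu-b\alpha_i,x,s_iy)&&\text{if }y_i=q_i^{-2b},\\
A_i&:(\mu,x,y)\to(s_i\mu,s_ix,s_iy).
\end{aligned}
\end{equation}
In a product, each factor is taken at the label produced by the factors to its
right. The Chevalley involution $E_i\leftrightarrow F_i$, $\mu\to-\mu$,
$x\leftrightarrow y$ exchanges the first two moves. Let $\tilde A_i$ be the
image of the third.

\begin{lemma}\label{inv}
$\tilde A_i=(-q_i)^{\mu_i}\dfrac{1-y_i}{1-x_i}\,A_i$ and $\tilde A_iA_i=1$.
\end{lemma}

\begin{proof}
For $b-a=\mu$ we have $E^{(a)}F^{(b)}=F^{(b)}E^{(a)}$ by \eqref{EF}, and
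$q^{2b}y=q^{2a}x$. This gives the first formula. Write $x=q^{-2m}$. Let
$v_k=F^{(k)}v_0$ be the basis of the irreducible $U_q(sl_2)$-module of highest
weight $d$, and $\mu=d-2k$. Then
\[
Av_k=\sum_{a=0}^k(-1)^a\frac{[m]}{[m-a]}\qb{d-k+a}{a}\qb{d-k}{k-a}v_{d-k}
=(-1)^k\prod_{r=1}^k\frac{[m+\mu+r]}{[m-r]}\;v_{d-k},
\]
as one sees by dividing by $[m]$ and expanding in partial fractions. Applying
this twice gives $AA=(-1)^\mu[m]/[m+\mu]=(-q)^{-\mu}(1-x)/(1-y)$. The second
formula follows from the first, taken at the reflected label.
\end{proof}

\begin{lemma}\label{int}
If a move $X$ in \eqref{moves} takes the twist $t$ to $t'$, then
$XT^t=T^{t'}X$ on $W_\mu$.
\end{lemma}

\begin{proof}
Let $V^*$ be the dual for which $\mathbb C\to V^*\otimes V$ and
$V\otimes V^*\to\mathbb C$ are module maps, and let $\check R$ be $R$ followed
by the flip. Then $T^t$ is the composite
\begin{equation}\label{comp}
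W\to V^*\otimes V\otimes W\xrightarrow{\ \check R\ }V^*\otimes W\otimes V
\xrightarrow{\ \rho\ }V\otimes V^*\otimes W\to W,
\end{equation}
where $\rho(u\otimes v)=tv\otimes u$. All arrows except $\rho$ commute with $X$.
Write $t(\nu)=\tau^{\nu_i}t^\perp(\nu)$ with $\tau^2=t(\alpha_i)$. The factor
$t^\perp$ commutes with $E,F$ and is the same for $t'$. It therefore suffices to
consider $U_q(sl_2)$-modules $Y',Y$ and the map
$\rho_\tau:Y'\otimes Y\to Y\otimes Y'$, $u\otimes v\mapsto\tau^\nu v\otimes u$,
where $\nu$ is the weight of $v$. On total weight $\mu$, with $x=\tau^2q^\mu$,
$y=\tau^2q^{-\mu}$ and under the conditions in \eqref{moves}, we must show
\begin{equation}\label{rot}
E^{(a)}\rho_\tau=\rho_{\tau q^a}E^{(a)},\qquad
F^{(b)}\rho_\tau=\rho_{\tau q^b}F^{(b)},\qquad
A\rho_\tau=\rho_{1/\tau}A .
\end{equation}

The term $E^{(r)}u\otimes E^{(p)}v$ of $E^{(r+p)}(u\otimes v)$ has coefficient
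$q^{rp+p(\mu-\nu)}$. With the tensor factors reversed the coefficient is
$q^{rp+r\nu}$. For $F$ the two coefficients are $q^{rp-r\nu}$ and
$q^{rp-p(\mu-\nu)}$. Comparing them gives the first two identities.

The third identity is inherited by tensor products, sums and summands of $Y$, so
let $Y=\mathbb C^2$. Put $B=A/(1-x)$ and $D=\tau(B\rho_\tau-\rho_{1/\tau}B)$. At
a pole of $B$ we have $\tau q^{a+b}=1/\tau$, so the residue of $D$ vanishes by
the first two identities. As $D$ is bounded at $0$ and $\infty$, it is
independent of $\tau$. Split it into blocks according to the incoming and
outgoing spin in $Y$. The block $(+,-)$ vanishes at $\tau=0$, and $(-,+)$
vanishes at $\tau=\infty$. At $\tau=0$ the block $(+,+)$ is a multiple of
$\sum_{b-a=\mu}(-1)^aF^{(b)}E^{(a)}$ on $Y'_{\mu-1}$. With $p=d-k+1$, this
operator sends $v_k$ to
\[
\sum_a\qb{-p}{a}\qb{p}{k-a}\,v_p .
\]
This is zero, for $k>0$ by the $q$-Vandermonde identity and for $k=0$ because
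$v_{d+1}=0$. At $\tau=0$ the block $(-,-)$ is
$\sum_{b-a=\mu}(-1)^aE^{(a)}F^{(b)}$ on $Y'_{\mu+1}$, which vanishes by the
Chevalley involution.
\end{proof}

Let $\cM^+_x$ and $\cM^-_y$ be lowest and highest weight Verma modules,
generated by vectors $v^\pm$ with
\[
K_iv^\pm=\kappa_i^\pm v^\pm,\qquad (\kappa_i^+)^2=q_i^2x_i,\qquad
(\kappa_i^-)^{-2}=q_i^2y_i .
\]
Call a homogeneous $\theta\in U^+$ \emph{$x$-singular} if all $F_i$ annihilate
$\theta v^+$. Call $\phi\in U^-$ \emph{$y$-singular} if all $E_i$ annihilate
$\phi v^-$. This does not depend on the signs of the $\kappa_i^\pm$. The first
two moves in \eqref{moves} are examples.

\begin{lemma}\label{comm}
If $\theta$ is $x$-singular, $\phi$ is $y$-singular and $x=yq^{2\mu}$, then
$\theta\phi=\phi\theta$ on $W_\mu$.
\end{lemma}

\begin{proof}
Choose the signs so that $\kappa_i^+\kappa_i^-=q_i^{\mu_i}$. By the triangular
decomposition, $X\mapsto X(v^+\otimes v^-)$ is a bijection from
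$U/\sum_iU(K_i-q_i^{\mu_i})$ onto $\cM_x^+\otimes\cM_y^-$, cf.\
\cite[23.3.1]{L}. By \eqref{cop} it sends both $\theta\phi$ and $\phi\theta$ to
$\theta v^+\otimes\phi v^-$.
\end{proof}

\begin{lemma}\label{transport}
Let $\gamma$ be a positive real root, $k\ge1$ and $p=-k\gamma_i>0$. Let
$\phi(y)\in U^-$ be $y$-singular of degree $-k\gamma$ and rational on the
hypersurface $y(\gamma)=q_\gamma^{-2k}$ of characters of $Q$. Then
$A_i\phi=\phi'A_i$, where $\phi'\in U^-$ is $s_iy$-singular of degree
$-ks_i\gamma$ and does not depend on $W$ or $\mu$. It is rational in $y$, with
new poles at most at $y_i=q_i^{2r}$, $0\le r\le p$. The same holds for $U^+$
with $x$ in place of $y$.
\end{lemma}

\begin{proof}
Since $\gamma$ is primitive in $Q$ and independent of $\alpha_i$, the
hypersurface is irreducible, and its points with $y_i=q_i^{-2n}$, $n$ a large
integer, are Zariski dense. Take such a point and $\kappa_i^-=q_i^{n-1}$.

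The vector $F^{(n)}v^-$ generates a submodule $\cM^-_{s_iy}$. By the Serre
relations $F$ is locally nilpotent on the quotient, so there $F^{n+p}$
annihilates the highest weight vector $\phi v^-$. Hence
\begin{equation}\label{verma}
F^{(n+p)}\phi=\phi'F^{(n)}
\end{equation}
for an $s_iy$-singular $\phi'\in U^-$. In the localisation $U^-[F^{-1}]$ this
reads
\[
\phi'=\frac{F^p\,(F^n\phi F^{-n})}{[n+1]\cdots[n+p]} .
\]
The Serre relations also say that $F_j$, $j\neq i$, is a sum of eigenvectors of
conjugation by $F$, with eigenvalues $q^{a_{ij}},q^{a_{ij}+2},\dots,q^{-a_{ij}}$.
For fixed $\phi$, numerator and denominator are therefore Laurent polynomials in
$q^n$ of the same parity $p$. So $\phi'$ is rational in $y$ with the stated
poles. By density it lies in $U^-$ and is singular wherever it is defined.

It remains to prove $A_i\phi=\phi'A_i$ on $W_\mu$ for large $n$. The subalgebra
$\mathcal P$ generated by $U^-$, $E$ and all $K_j^{\pm1}$ is closed under
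$\Delta$. Let $Z$ be the $\mathcal P$-module with basis $v_a=F^{(a)}v_0$,
$a\geq 0$, where $Ev_0=0$, $K_jv_0=\kappa_j^-q_j^{-\mu_j}v_0$, and $F_j=0$ for
$j\ne i$. Put $m=n-\mu$, so that $x=q^{-2m}$. For $w\in W_\mu$,
\[
u(w)=\sum_{a\ge0}\frac{(-1)^aq^{a(m-a)}}{[m-1]\cdots[m-a]}\;v_a\otimes E^aw
\]
is the only vector of its weight in $Z\otimes W$ which is annihilated by $E$ and
has leading term $v_0\otimes w$. The assignment $v^-\mapsto u(w)$ extends to a
$\mathcal P$-map $\cM^-_y\to Z\otimes W$. Thus $E$ annihilates $\phi u(w)$, and
so $\phi u(w)=u(\phi w)$.

The vector $F^{(n)}u(w)$ is annihilated by $E$ too, so its first non-zero
component is at $v_0$ or at $v_m$. The former is $F^{(n)}w=0$. The latter is
\[
\sum_a(-1)^a\frac{[m]}{[m-a]}F^{(\mu+a)}E^{(a)}w=Aw .
\]
Applying \eqref{verma} to $u(w)$ and taking the component at $v_m$ gives
$A\phi w=\phi'Aw$.

For $U^+$ the Chevalley involution gives $\tilde A_i\theta=\theta'\tilde A_i$.
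By Lemma \ref{inv}, replacing $\tilde A_i$ by $A_i$ multiplies $\theta'$ by
$(-q)^p(1-q^{-2p}x)/(1-x)$, which does not depend on $\mu$.
\end{proof}

\section{Loop algebra symmetries at $q^N=1$}

From now on $q=q_0$. Let $\ell_\gamma$ be the order of $q_\gamma^2$, and put
$\gamma^*=\ell_\gamma\gamma$. Fix a twist $t$ and a weight $\mu^\circ$, with
label $(\mu^\circ,x,y)$. The \emph{resonant roots} are the real roots in
\[
\Psi=\{\gamma:\ x(\gamma)^{\ell_\gamma}=1\}
=\{\gamma:\ y(\gamma)^{\ell_\gamma}=1\}.
\]
Since $q_\beta^{\gamma_\beta}=q_\gamma^{\beta_\gamma}$, the set $\Psi$ is stable
under its own reflections. Let $\Pi$ consist of the positive $\gamma\in\Psi$ for
which $s_\gamma$ permutes the other positive roots of $\Psi$. Distinct elements
of $\Pi$ have non-positive scalar product, and their reflections generate $\Psi$
from $\Pi$ \cite{KaT}. Hence $\Pi$ is finite, and
\[
C_{\beta\gamma}=2(\beta^*,\gamma^*)/(\beta^*,\beta^*),\qquad\beta,\gamma\in\Pi,
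\]
is a positive semidefinite generalised Cartan matrix. As $\Psi+6\delta=\Psi$,
each component has infinitely many roots and is of affine type. In particular, a
combination of the elements of $\Pi$ with strictly positive coefficients
vanishes in $P$.

Let $\fL$ be the derived Kac--Moody algebra of $C$ modulo its centre, with
generators $e_\gamma,f_\gamma,h_\gamma$. It is a direct sum of loop algebras,
possibly twisted \cite{Kac}.

\subsection{The generators}

Suppose that $\gamma\in\Pi$ is not simple for $\hg$, and choose $i$ with
$\gamma_i>0$. Then $s_\gamma\alpha_i$ is negative, so $\alpha_i\notin\Psi$.
Consequently $s_i\gamma$ belongs to the simple system of $s_i\Psi$, and it has
smaller height. Repeating this step gives
$\gamma=s_{i_1}\cdots s_{i_r}\alpha_j$. Fix such an expression for each
$\gamma$, put $\cA=A_{i_1}\cdots A_{i_r}$, and define
\begin{equation}\label{gens}
\begin{aligned}
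\cE_\gamma^{(a)}=\cA E_j^{(a)}\cA^{-1}&:(\mu,x,y)\to(\mu+a\gamma,s_\gamma x,y)
&&\text{if }x(\gamma)=q_\gamma^{-2a},\\
\cF_\gamma^{(b)}=\cA F_j^{(b)}\cA^{-1}&:(\mu,x,y)\to(\mu-b\gamma,x,s_\gamma y)
&&\text{if }y(\gamma)=q_\gamma^{-2b}.
\end{aligned}
\end{equation}
Here $(\mu,x,y)$ is any label with resonant set $\Psi$, a property which these
moves preserve. Each $A_i$ in \eqref{gens} is taken at a label for which
$\alpha_i$ is not resonant. By \eqref{A} and Lemma \ref{inv}, it and its inverse
are holomorphic there, jointly in $q$ and $x$.

For example, take $\widehat{sl}_3$ with $x_1=1$ and $x_2=\kappa$, where
$\kappa^\ell\neq1$ and $\ell$ is the order of $q^2$. Then
$\Pi=\{\alpha_1,\alpha_0+\alpha_2\}$, and solving \eqref{verma} gives, up to a
non-zero factor,
\[
\cE^{(\ell)}_{\alpha_0+\alpha_2}=\sum_{r=0}^{\ell}(-q)^r
\frac{1-\kappa}{1-q^{2r}\kappa}\,E_2^{(\ell-r)}E_0^{(\ell)}E_2^{(r)} .
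\]

\begin{proposition}\label{rel}
The moves \eqref{gens} have the following properties.
\begin{enumerate}
\item[(i)] They intertwine the transfer matrices of their initial and final
labels.
\item[(ii)] $\cE_\beta^{(a)}\cF_\gamma^{(b)}=\cF_\gamma^{(b)}\cE_\beta^{(a)}$ if
$\beta\ne\gamma$, and also if $\beta=\gamma$ and $\min(a,b)<\ell_\gamma$.
\item[(iii)] Let $\ell=\ell_\gamma$ and $0\le a,b<\ell$. Then
$h=(\mu_\gamma+a-b)/\ell$ is an integer, and on $W_\mu$
\[
[\cE_\gamma^{(a+\ell)},\cF_\gamma^{(b+\ell)}]
=h\,q_\gamma^{\ell^2(h-1)}\,\cF_\gamma^{(b)}\cE_\gamma^{(a)} .
\]
\item[(iv)] Passing from $W$ to $W(z)$ multiplies $\cE_\gamma^{(a)}$ by
$z^{a\,{\rm ht}\,\gamma}$ and $\cF_\gamma^{(b)}$ by $z^{-b\,{\rm ht}\,\gamma}$.
On $W_1(z^2)\otimes W(z)\otimes W_2$, as $z\to\infty$,
\[
z^{-2a\,{\rm ht}\,\gamma}\,\cE_\gamma^{(a)}\to\cE_\gamma^{(a)}\otimes1\otimes1,
\qquad \cF_\gamma^{(b)}\to1\otimes1\otimes\cF_\gamma^{(b)},
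\]
with $x$ unchanged in the first limit and $y$ in the second.
\end{enumerate}
\end{proposition}

\begin{proof}
Each move in \eqref{moves} imposes at most one condition on the twist, and this
condition can be maintained as $q$ varies. So Lemma \ref{int} holds at $q_0$ by
continuity, which proves (i).

For $\beta=\gamma$, conjugate \eqref{EF} by $\cA$. The relation $x=yq^{2\mu}$
makes $a-b+\mu_\gamma$ a multiple of $\ell$. At the root of unity
$\qb{h\ell}{k}=0$ unless $\ell$ divides $k$, and
$\qb{h\ell}{\ell}=h\,q_\gamma^{\ell^2(h-1)}$. This proves (iii) and the second
case of (ii).

Now let $\beta\ne\gamma$ and $a,b>0$. The two roots are linearly independent in
$Q$, even if their images in $P$ are not. We can therefore deform $x$ with $q$,
as a character of $Q$, so that $x(\beta)=q_\beta^{-2a}$ and
$y(\gamma)=q_\gamma^{-2b}$ both remain true, where $y=xq^{-2\mu}$. Let $q$ be
transcendental and close to $q_0$. By repeated use of Lemma \ref{transport},
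$\cE_\beta^{(a)}$ is given by an $x$-singular element of $U^+$ which depends
only on $x$. Likewise $\cF_\gamma^{(b)}$ is given by a $y$-singular element of
$U^-$ which depends only on $y$. No pole is met, because the reflections used
are non-resonant. Since $\cE$ does not change $y$ and $\cF$ does not change $x$,
the same two elements occur on both sides of (ii). They commute by Lemma
\ref{comm}, and we let $q\to q_0$.

For homogeneous elements of $U^\pm$, statement (iv) follows from \eqref{cop}. It
survives at $q_0$ because the operators \eqref{gens} are Laurent polynomials in
$z$ with coefficients holomorphic in $q$ and $x$.
\end{proof}

\subsection{The symmetry algebras}

Let $\Lambda\subset P$ be the lattice spanned by the $\gamma^*$, $\gamma\in\Pi$.
The \emph{sector} of $\mu^\circ$ is $\bigoplus_{\mu\in\mu^\circ+\Lambda}W_\mu$.
We have $q^{2\nu}=1$ for $\nu\in\Lambda$, so $x$ and $y$ can be kept constant on
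the sector. This defines the transfer matrix
\[
\bT=T^{\,t\,q^{\mu^\circ-\mu}}\quad\text{on }W_\mu .
\]
For odd $N$ it is simply $T^t$. For even $N$ the twist is corrected by signs.
For $\widehat{sl}_2$ with $x=1$ or $y=1$ it is the transfer matrix $T^-$ or
$T^+$ of \cite{K}.

Call $\xi\in P$ a \emph{logarithm} of $x$ if
\[
x(\gamma)=q_\gamma^{-2\xi_\gamma}\quad\text{and}\quad
|\xi_\gamma|<\ell_\gamma\qquad\text{for all }\gamma\in\Psi .
\]
Logarithms exist in each of the following cases.
\begin{itemize}
\item If $x=1$ on $\Psi$, take $\xi=0$.
\item For $\widehat{sl}_n$ they always exist. Group the weights $\epsilon_a$ of
the vector representation according to the value of $x(\epsilon_a)^\ell$. Within
a group write $x(\epsilon_a)=\kappa q^{-2r_a}$ with $0\le r_a<\ell$, and take
$\xi=\sum r_a\epsilon_a$.
\item Let $\hg$ be untwisted, and suppose that every real root is resonant with
$x(\gamma)\ne1$. Solve the equations on the finite simple roots, and choose the
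shortest solution modulo $\Lambda$. Then $|\xi_\gamma|\le\ell_\gamma$, and
equality would force $x(\gamma)=1$.
\end{itemize}

\begin{theorem}\label{main}
For every affine algebra $\hg$, every $N\geq3$, every twist and every sector the
following hold.
\begin{enumerate}
\item[(a)] Let $\mathfrak s\subset\fL$ be generated by all $h_\gamma$, by the
$e_\gamma$ with $x(\gamma)=1$, and by the $f_\gamma$ with $y(\gamma)=1$. Then
$\mathfrak s$ acts on the whole sector and commutes with all $\bT$.
\item[(b)] Let $\xi,\eta$ be logarithms of $x,y$. There is a weight-preserving
projector $\pi$ on the sector which commutes with all $\bT$. The full algebra
$\fL$ acts on its image and commutes with all $\bT$, with
$h_\gamma=(\mu+\xi-\eta)_\gamma/\ell_\gamma$. If $\xi=\eta=0$, then $\pi=1$.
\item[(c)] There are chains $W_1,W_2$, depending only on $\xi,\eta$, with the
following property. For every $W$ and all but finitely many $z$, the rank of
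$\pi$ on the weight space $\mu\in\mu^\circ+\Lambda$ of
$W_1(z^2)\otimes W(z)\otimes W_2$ is at least $\dim W_{\mu+\xi-\eta}$.
\item[(d)] No non-zero element of $\mathfrak s$ in (a), or of $\fL$ in (b), acts
as zero for all chains.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b).

\emph{Closed walks.} The reflections $s_\gamma$, $\gamma\in\Pi$, generate a
finite orbit of $\xi$. On it draw an arrow $\xi'\to s_\gamma\xi'$ of type
$\gamma$ whenever $\xi'_\gamma\ge0$. This graph is strongly connected, cf.\
\cite{AK}. Indeed, let $S$ be the set of vertices reachable from a given one,
and let $\sigma$ be their sum. Then $\sigma_\gamma\le0$, with equality only if
$s_\gamma S=S$. A strictly positive combination of the $\gamma$ vanishes in $P$,
so equality holds for all $\gamma$ and $S$ is the whole orbit.

Choose a closed walk from $\xi$ which uses an arrow of every type. To the arrow
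$\xi'\to s_\gamma\xi'$ attach the move $\cE_\gamma^{(a)}$ with
$a=\xi'_\gamma<\ell_\gamma$. The move is allowed, because $\xi'$ remains a
logarithm of the current $x$. Let $c_+$ be the product along the walk. It
returns to the initial label. For each $\gamma$ select one step of type $\gamma$
and replace $a$ by $a+\ell_\gamma$ in it. Call the new product $\mathsf E_\gamma$.
It preserves $x,y$ and raises the weight by $\gamma^*$. Define $c_-$ and
$\mathsf F_\gamma$ in the same way from $\eta$ and the moves $\cF$. By
Proposition \ref{rel}(i), all these operators commute with $\bT$.

Exchange the factors of an $\cE$-walk and an $\cF$-walk one pair at a time. By
(ii) and (iii), a correction arises only when two lengthened steps of the same
type cross. The combination $\mu'+\xi'-\eta'$ of the current weight and vertices
is unchanged by all steps that are not lengthened. We obtain
\begin{equation}\label{grid}
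[c_+,c_-]=[c_+,\mathsf F_\gamma]=[\mathsf E_\gamma,c_-]=0,\qquad
[\mathsf E_\beta,\mathsf F_\gamma]=\delta_{\beta\gamma}\,
h_\gamma\,q_\gamma^{\ell_\gamma^2(h_\gamma-1)}\,c_+c_- ,
\end{equation}
with $h_\gamma$ as in the theorem.

\emph{Projection.} Let $\pi_\pm$ be the spectral projector of $c_\pm$ for its
non-zero eigenvalues, and put $\pi=\pi_+\pi_-$. Both $\pi_\pm$ and
$c_\pm^{-1}\pi_\pm$ are polynomials in $c_\pm$. Define
\[
\mathsf E'_\gamma=c_+^{-1}\pi\,\mathsf E_\gamma\,\pi,\qquad
\mathsf F'_\gamma=c_-^{-1}\pi\,\mathsf F_\gamma\,\pi .
\]
Polynomials in $c_+$ pass through $\mathsf F_\gamma$, and polynomials in $c_-$
pass through $\mathsf E_\beta$. Hence
$\mathsf E'_\beta\mathsf F'_\gamma=(c_+c_-)^{-1}\pi\mathsf E_\beta\mathsf F_\gamma\pi$,
and likewise in the opposite order. With $\nu=\mu-\mu^\circ\in\Lambda$, equation
\eqref{grid} gives on the image of $\pi$
\[
[\mathsf E'_\beta,\mathsf F'_\gamma]
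=\pm\,\delta_{\beta\gamma}\,q^{(\gamma^*,\nu)}\,h_\gamma ,
\]
where the sign does not depend on $\nu$.

\emph{Signs.} On $\Lambda$ the bicharacter $q^{(\nu,\nu')}$ is symmetric, takes
the values $\pm1$, and equals $1$ on the diagonal. So it can be written as
$\varepsilon(\nu,\nu')\varepsilon(\nu',\nu)$ with a bicharacter
$\varepsilon=\pm1$. (On an ordered basis let $\varepsilon$ agree with it above
the diagonal and be $1$ elsewhere.) On vectors of weight $\mu^\circ+\nu$ set
\begin{equation}\label{signs}
e_\gamma=\varepsilon(\gamma^*,\nu)\,\mathsf E'_\gamma,\qquad
f_\gamma=\pm\,\varepsilon(\nu,\gamma^*)\,\mathsf F'_\gamma .
\end{equation}
The products $e_\beta f_\gamma$ and $f_\gamma e_\beta$ acquire the same factor
$\pm\varepsilon(\beta^*,\gamma^*)\varepsilon(\beta^*,\nu)\varepsilon(\nu,\gamma^*)$.
For suitable constant signs in \eqref{signs} we therefore have
\begin{equation}\label{chev}
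[e_\beta,f_\gamma]=\delta_{\beta\gamma}h_\gamma,\qquad
[h_\beta,e_\gamma]=C_{\beta\gamma}e_\gamma,\qquad
[h_\beta,f_\gamma]=-C_{\beta\gamma}f_\gamma .
\end{equation}

\emph{Serre relations.} For $\beta\neq\gamma$, the operator $f_\gamma$ is a
highest weight vector of weight $-C_{\beta\gamma}$ for the adjoint action of the
$sl_2$ triple of $\beta$. This action is finite-dimensional, so
$({\rm ad}\,f_\beta)^{1-C_{\beta\gamma}}f_\gamma=0$. The same argument applies
to the $e_\gamma$. By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac} we have a
representation of the derived Kac--Moody algebra. Its centre acts as zero by the
formula for $h_\gamma$. If $\xi=\eta=0$ then $c_\pm=1$. This proves (b).

(a) Use \eqref{signs} with $\cE_\gamma^{(\ell_\gamma)}$ and
$\cF_\gamma^{(\ell_\gamma)}$ in place of $\mathsf E'_\gamma$ and
$\mathsf F'_\gamma$, for those $\gamma$ for which these moves are allowed, and
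put $h_\gamma=\mu_\gamma/\ell_\gamma$. By Proposition \ref{rel} these operators
commute with $\bT$ and satisfy \eqref{chev}.

For the Serre relations among the $f_\gamma$, take a chain $W_1$ with a vector
$w_1\neq0$ of weight $-\mu^\circ$. Consider the sector of $W_1(z^2)\otimes W$
with label $(0,y,y)$. There $e_\gamma$ exists whenever $f_\gamma$ does, so the
Serre relations hold by the argument above. Let $z\to\infty$ and restrict to
$w_1\otimes W$. By (iv) we get the relations on the original sector. For the
$e_\gamma$ use $W(z^2)\otimes W_1$ and the label $(0,x,x)$. By the triangular
decomposition and the Gabber--Kac theorem, these relations and the linear
relations among the commuting $h_\gamma$ define $\mathfrak s$.

(c) Choose $W_1$ and $W_2$ in which $-\xi$ and $\eta$, respectively, are weights
of maximal length. If $\nu$ has maximal length and $\nu_j=-a\le0$, then no
$\nu-k\alpha_j$ with $k>0$ is a weight, so $F_j^{(a)}E_j^{(a)}=1$ on this weight
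space. Starting from the weight $-\xi$ of $W_1$, every step of $c_+$ is
conjugate by $\cA$ to such an injective map. So $c_+$ is invertible on
$(W_1)_{-\xi}$. Similarly $c_-$ is invertible on $(W_2)_\eta$. By (iv), a power
of $z$ times $c_+c_-$ tends to $c_+\otimes1\otimes c_-$, which is invertible on
\[
(W_1)_{-\xi}\otimes W_{\mu+\xi-\eta}\otimes(W_2)_\eta .
\]
The number of non-zero eigenvalues is lower semicontinuous in the Zariski
topology. This proves (c).

(d) The elements which vanish for all chains form an ideal. By (iv) it is graded
by height. Every weight in $\mu^\circ+\Lambda$ occurs in some chain, and by (c)
also in the image of some $\pi$. So the ideal meets the Cartan subalgebra
trivially. Repeated commutators with generators reduce a non-zero homogeneous
element of non-zero degree to a non-zero multiple of some $h_\gamma$
\cite[Lemma 1.5]{Kac}. This settles the case of $\fL$.

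Suppose that a homogeneous element of $\mathfrak s$ of negative degree vanishes
for all chains. Apply (iv) to $W_1(z^2)\otimes W$, where $W_1$ has the weight
$\mu^\circ$. The element then also vanishes on the sector $(0,y,y)$ of every
$W$, after possibly changing the signs of the $f_\gamma$. There the necessary
$e_\gamma$ are available, and the same argument applies. Positive degrees are
treated in the same way.
\end{proof}

\section{The supersymmetric Perk--Schultz models}

Let $U$ now be the quantum affine superalgebra of $sl(n_+|n_-)$, with
$n_+\ne n_-$, $n_++n_-\geq3$ and any order of the parities \cite{Y}. We take
$P=\bigoplus\mathbb Z\epsilon_a$ with $(\epsilon_a,\epsilon_b)=\pm\delta_{ab}$.
Tensor products, flips and traces are graded, and $R$ is even and preserves
weights. The chains are tensor products of rescaled vector representations and
their duals. They include the models of \cite{PeS}. Let $\ell$ be the order of
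$q^2$.

\begin{theorem}\label{super}
Suppose that $x(\beta)^\ell\ne1$ for all odd roots $\beta$. Group the
$\epsilon_a$ according to the value of $x(\epsilon_a)^\ell$, and let
$n_1,n_2,\dots$ be the sizes of the groups. Then parts (a) and (b) of Theorem
\ref{main} hold with $\fL=\bigoplus_k\widetilde{sl}_{n_k}$. Logarithms always
exist, and (d) holds for $\mathfrak s$.
\end{theorem}

\begin{proof}
Each group has a single parity, so logarithms are found as for
$\widehat{sl}_n$. The roots in $\Pi$ join cyclically consecutive members of a
group. Such a root becomes simple when one end is moved past the indices in
between, which belong to other groups. Lemma \ref{comm} holds for even
$\theta,\phi$, and the other lemmas hold unchanged for even $\alpha_i$. We need
their analogues when two indices of opposite parity are transposed.

Let $\alpha_i$ be odd, and normalise so that $E^2=F^2=0$ and $EF+FE=K-K^{-1}$.
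The odd reflection \cite{KT,Y} gives generators for the transposed order. They
are $K'=K^{-1}$, $E'\propto FK^{-1}$, $F'\propto KE$ and, at the two adjacent
nodes, $KK_j$ and the $q$-supercommutators of $E_j$ with $E$ and of $F_j$ with
$F$. The other generators are unchanged. The coproduct \eqref{cop} of the new
generators is $\Delta'=J\Delta J^{-1}$, where $J=1+F\otimes E$ is a cocycle. So
$J$ identifies a chain with a tensor product for $\Delta'$. On one site the new
step operators square to zero, so their divided powers on the chain are
holomorphic at $q_0$.

Let $T'$ be the transfer matrix of $R'=J_{21}RJ^{-1}$. In place of \eqref{A}
take
\[
A=K+\frac{x_i}{1-x_i}\,FE ,
\]
which leaves the label unchanged. If $k$ is the value of $K$, its eigenvalues
are among $k$ and $k(1-y_i)/(1-x_i)$, so it is invertible. On a tensor product,
using $x_i=k\,t(\alpha_i)$, one finds
\begin{align*}
(1-x_i)J\Delta(A)={}&(1-x_i)k+x_i\,(FE\otimes K+K\otimes FE-FE\otimes FE)\\
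&+k\,\big(F\otimes E-t(\alpha_i)\,E\otimes F\big).
\end{align*}
This commutes with the rotation $\rho$, so
$\Delta'(A)\,J\rho J^{-1}=\rho\,\Delta'(A)$. Twisting \eqref{comp} by $J$ turns
$\check R$ into $\check R'$, and the two outer arrows into a duality pair for
$\Delta'$. Hence $AT^t=T'^{\,t}A$, which replaces Lemma \ref{int}.

To replace Lemma \ref{transport}, let $\phi'$ be even and $y$-singular for the
new generators. The vector $Fv^-\in\cM^-_y$ is a highest weight vector for them,
with the same $y$. Hence so is $\psi=\phi'Fv^-$, with shifted parameter. Define
$\phi\in U^-$ by $\phi v^-=(K-K^{-1})^{-1}E\psi$. Non-resonance excludes a pole
near $q_0$. Then $\phi$ is $y$-singular and $F\phi v^-=\phi'Fv^-$. Take $Z$ as
before, now with basis $v_0,Fv_0$. We have
\[
u(w)=v_0\otimes w-\frac{Fv_0\otimes Ew}{1-x_i},\qquad
J\Delta(F)\,u(w)=Fv_0\otimes Aw+v_0\otimes Fw .
\]
Again $\phi u(w)=u(\phi w)$. The component at $Fv_0$ of
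$J\Delta(F\phi)u(w)=\Delta'(\phi')J\Delta(F)u(w)$ gives $A\phi=\phi'A$.

For $U^+$ put the two-dimensional module, with lowest vector $v_0$, in the
second tensor factor. The vector annihilated by $F$ is
$\big(1-(1-y_i)^{-1}F\otimes E\big)(w\otimes v_0)$. Applying $J\Delta(E)$
produces $\frac{y_i(1-x_i)}{x_i(1-y_i)}A$ in place of $A$. The scalar changes
the transported element only by a function of $x$.

Now insert $A^{-1}$ into $\cA$ at each odd transposition. Proposition \ref{rel}
follows as before, and so do the stated parts of Theorem \ref{main}.
\end{proof}

\section{Conclusions}

Table 1 lists some models in which $x=1$ on $\Psi$. With the twist $xq^{-\mu}$,
each has the upper Borel subalgebra of $\fL$ as a symmetry in all sectors. The
symmetry grows to a parabolic subalgebra when some of the $\mu_\gamma$,
$\gamma\in\Pi$, are divisible by $\ell_\gamma$, and to $\fL$ when all of them
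are. Exchanging $x$ and $y$ gives the lower Borel subalgebra. The first line is
the result of \cite{K}.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
model & $N$ & $x$ & $\fL$\\ \hline\hline
six-vertex & any & $1$ & $\widetilde{sl}_2$\\ \hline
any $\hg$ & prime to $6$ & $1$ & loop algebra of $\hg$\\ \hline
$\widehat{sl}_n$ & any & values $\kappa_k$ repeated $n_k$ times,
$\kappa_k^\ell$ distinct & $\bigoplus\widetilde{sl}_{n_k}$\\ \hline
Izergin--Korepin & odd & $-1$ on short roots & $\widetilde{sl}_2$\\ \hline
$G_2^{(1)}$ & prime to $3$ & order $3$, trivial on long roots &
$\widetilde{sl}_3$\\ \hline
$E_8^{(1)}$ & odd & involution with centraliser $D_8$ &
$\widetilde{so}_{16}$\\ \hline
$\widehat{sl}(n_+|n_-)$ & any & $1$ on bosons, $\kappa$ on fermions,
$\kappa^\ell\neq1$ & $\widetilde{sl}_{n_+}\oplus\widetilde{sl}_{n_-}$\\ \hline
\end{tabular}

\medskip
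{\small Table 1. Examples of resonant loop algebras at $q^N=1$.}
\end{center}

Part (b) of Theorem \ref{main} does not require $x=1$ or $y=1$. By part (c),
adding a fixed number of sites with generic inhomogeneities makes the image of
$\pi$ at least as large as a commensurate sector of the original chain.

For the homogeneous XXZ chain the projectors can be described more precisely.
Let $x_1=q^{-2a}$ with $0<a<\ell$. The two logarithms give
\[
c_+=E_0^{(a)}E_1^{(a)}\qquad\text{and}\qquad c_+=E_1^{(\ell-a)}E_0^{(\ell-a)},
\]
which for $\lambda=1$ are of the type listed in \cite[(3.42)]{DFM}. Here
$E_0=E_1^\dagger$ and $E_1^\ell=0$. So the two projectors $\pi_+$ have the
orthogonal images $(\ker E_1^a)^\perp$ and ${\rm im}\,E_1^{\ell-a}$, and together
they miss only $\ker E_1^a/{\rm im}\,E_1^{\ell-a}$. This quotient comes from the
$U_q(sl_2)$ summands of non-zero quantum dimension. These are counted by
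restricted paths \cite{PS}, so its dimension is $O\big((2\cos\frac\pi\ell)^M\big)$.
The same holds for $\pi_-$. Thus the images of the projectors $\pi$ fill the
sector, up to an exponentially small fraction of the $2^M$ states.

Several questions remain. We have not shown that $\fL$ accounts for all
degeneracies, and in higher rank we do not claim that the projectors exhaust a
sector. Outside type $A$, part (b) is limited to those labels which have
logarithms. For superalgebras, resonant odd roots and the orthosymplectic series
have not been treated. It would also be useful to express the Drinfeld
polynomials of the $\fL$-multiplets through nested Bethe roots.

\end{document}
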